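\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\rem}[1]{\bigskip\noindent{\bf Remark #1.}\par\nopagebreak}
\title{A convolution formula that characterizes polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $E$ be a finite linearly ordered set and $P$ a finite nonempty subset of $\Z^E$. For $A\subseteq E$ put $a(A)=\sum_{e\in A}a_e$ and $r(A)=\max_{a\in P}a(A)$, and call $A$ \emph{tight} at $a\in P$ if $a(A)=r(A)$. The points at which $A$ is tight project onto sets $P|_A\subseteq\Z^A$ and $P/A\subseteq\Z^{E-A}$, the \emph{restriction} and the \emph{contraction}. As in \cite{BKP}, $P$ is a \emph{polymatroid} if $r$ is submodular and
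\[
P=\{a\in\Z^E:\ a(E)=r(E)\text{ and }a(A)\le r(A)\text{ for all }A\subseteq E\}.
\]
In that case $P|_A$ and $P/A$ are polymatroids, with rank functions $r(S)$ and $r(S\cup A)-r(A)$ (see \cite{Fu}). The polymatroids inside $\{0,1\}^E$ are the matroids, given by their bases.

At a point $a\in P$, write $j\to i$ if $a+\epsilon_j-\epsilon_i\in P$, where the $\epsilon_i$ are the unit vectors. In particular $j\to j$. Following K\'alm\'an \cite{Ka}, an element $e$ is \emph{internally active} at $a$ if no $j<e$ has $j\to e$, and \emph{externally active} if no $j<e$ has $e\to j$. Take indeterminates $x_{e,k},y_{e,k},z_{e,k},w_{e,k}$ for $e\in E$ and $k\in\Z$, and set
\[
I_e(a)=\begin{cases}x_{e,a_e}&\text{if $e$ is internally active,}\\ z_{e,a_e}&\text{otherwise,}\end{cases}
\quad
J_e(a)=\begin{cases}y_{e,a_e}&\text{if $e$ is externally active,}\\ w_{e,a_e}&\text{otherwise.}\end{cases}
\]
Leaving the $z$'s and $w$'s out of the notation, define
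\[
F_P(\x,\y)=\sum_{a\in P}\ \prod_{e\in E}\bigl(I_e(a)+J_e(a)\bigr).
\]
Subsets of $E$ carry the induced order. Our main result is the following.

\begin{theorem}
The identity
\begin{equation}\label{main}
F_P(\x,\y)=\sum_{A\subseteq E}F_{P|_A}(0,\y)\,F_{P/A}(\x,0)
\end{equation}
holds for every linear order on $E$ if and only if $P$ is a polymatroid.
\end{theorem}

There is no cancellation in \eqref{main}, and the proof is bijective. Specialize $(x_{e,k},y_{e,k},z_{e,k},w_{e,k})$ to $(x,0,1,0)$ for $k>0$ and to $(0,y,0,1)$ for $k\le0$. For a matroid $M$ this turns $F_M$ into the activity expansion of the Tutte polynomial, and \eqref{main} becomes the formula
\begin{equation}\label{krs}
T_M(x,y)=\sum_{A\subseteq E}T_{M|_A}(0,y)\,T_{M/A}(x,0)
\end{equation}
of Kook, Reiner and Stanton \cite{KRS} and of Etienne and Las Vergnas \cite{EL}.

Another specialization is the \emph{polymatroid Tutte polynomial} of Bernardi, K\'alm\'an and Postnikov \cite{BKP}, which is equivalent to the lattice point invariant of Cameron and Fink \cite{CF}. It is
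\[
\T_P(x,y)=\sum_{a\in P}x^{oi(a)}y^{oe(a)}(x+y-1)^{ie(a)},
\]
where $oi$, $oe$ and $ie$ count the elements that are active only internally, only externally, and in both ways. Unlike $F_P$, it does not depend on the order of $E$ when $P$ is a polymatroid \cite[\S10]{BKP}.

\begin{theorem}
For every polymatroid $P$ and every $t$,
\begin{equation}\label{bkp}
\T_P(x,y)=\sum_{A\subseteq E}\T_{P|_A}(t,y)\,\T_{P/A}(x,1-t).
\end{equation}
\end{theorem}

This formula generates all convolution identities for $\T$, in the following sense. The complex-valued functions on isomorphism classes of polymatroids form an associative algebra under the product
\[
(f\circ g)(P)=\sum_{A\subseteq E}f(P|_A)\,g(P/A),
\]
used for matroids in \cite{KRS}. Its unit $\delta$ is $1$ when $E=\varnothing$ and $0$ otherwise. Write $\T(x,y)$ for the function $P\mapsto\T_P(x,y)$. The least element of $E$ is always active in both ways. This fact and Theorem 2 give
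\begin{equation}\label{rel}
\T(t,1-t)=\delta,\qquad \T(x,y)=\T(t,y)\circ\T(x,1-t).
\end{equation}

\begin{theorem}
The subalgebra generated by the $\T(x,y)$, for $x,y\in\C$, has \eqref{rel} as a complete set of relations. It is the group algebra of the free group on the elements $\T(0,y)$ with $y\ne1$.
\end{theorem}

Theorem 1 rests on two lemmas, and the first involves no polymatroids. Fix a relation $\to$ on $E$ and a subset $D\subseteq E$. A \emph{witness} of $e$ is an element $j<e$ with $j\to e$ in case $e\in D$, or with $e\to j$ in case $e\notin D$.

\begin{lemma}
Suppose that $\to$ is transitive. Let $h:E\to\Z$ be such that, for all $j<e$, we have $h(j)\le h(e)$ if $e\in D$ and $h(j)\ge h(e)$ if $e\notin D$. Then exactly one function $\lambda:E\to\Z$ has the following two properties.
\begin{enumerate}
\item[(a)] If $j\to i$, then $\lambda(j)\ge\lambda(i)$.
\item[(b)] For each $e$, either $\lambda(e)=h(e)$ or $\lambda(e)=\lambda(j)$ for some witness $j$ of $e$.
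\end{enumerate}
The values of $\lambda$ are among those of $h$. Moreover, each $e$ that has a witness has a witness $j$ with $\lambda(j)=\lambda(e)$.
\end{lemma}

\begin{proof}
The statement is unchanged if we reverse $\to$, complement $D$, and negate $h$ and $\lambda$. So at each step it is enough to consider an element $e\in D$.

By induction, (b) forces $\lambda(j)\in\{h(i):i\le j\}$ for every $j$. Hence
\begin{equation}\label{bound}
\lambda(j)\le h(e)\qquad\text{whenever $j\le e$ and $e\in D$.}
\end{equation}
Together with (a) and (b), this gives
\begin{equation}\label{rec}
\lambda(e)=\begin{cases}
\min\bigl(\{h(e)\}\cup\{\lambda(j):j\text{ is a witness of }e\}\bigr)&\text{if }e\in D,\\
\max\bigl(\{h(e)\}\cup\{\lambda(j):j\text{ is a witness of }e\}\bigr)&\text{if }e\notin D.
\end{cases}
\end{equation}
Thus $\lambda$ is unique.

For existence, define $\lambda$ by the recursion \eqref{rec}. Then (b) holds, and so does \eqref{bound}. By \eqref{bound}, the minimum in \eqref{rec} is attained at a witness whenever there is one. This is the last assertion of the lemma.

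We prove (a) by induction on the larger of the two elements. Call it $e$, and let $e\in D$. If $j<e$ and $j\to e$, then $j$ is a witness, so $\lambda(j)\ge\lambda(e)$. Now let $i<e$ and $e\to i$. We have $h(e)\ge\lambda(i)$ by \eqref{bound}. Every witness $j$ of $e$ has $j\to i$ by transitivity, so $\lambda(j)\ge\lambda(i)$ by induction. Therefore $\lambda(e)\ge\lambda(i)$.
\end{proof}

Call $A$ \emph{closed} at $a\in P$ if $j\in A$ and $j\to i$ imply $i\in A$. For any $P$, a tight set is closed. The first half of the next lemma is standard \cite{Fu}.

\begin{lemma}
A polymatroid $P$ has the following properties.
\begin{enumerate}
\item[(i)] $P|_A\times P/A\subseteq P$ for every $A\subseteq E$.
\item[(ii)] At every $a\in P$, the relation $\to$ is transitive.
\item[(iii)] At every $a\in P$, each closed set is tight.
\end{enumerate}
Conversely, a finite nonempty set $P\subseteq\Z^E$ satisfying {\rm(ii)} and {\rm(iii)} is a polymatroid.
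\end{lemma}

\begin{proof}
Let $P$ be a polymatroid. Suppose that $A$ is tight at $b$ and at $c$, and let $a$ agree with $b$ on $A$ and with $c$ elsewhere. Then $a(E)=r(E)$, and for every $S$,
\[
a(S)=b(S\cap A)+c(S\cup A)-r(A)\le r(S\cap A)+r(S\cup A)-r(A)\le r(S).
\]
This proves (i). Since $r$ is integral, $j\to i$ holds at a point exactly when every tight set containing $j$ contains $i$. This proves (ii). The sets $\varnothing$ and $E$ are tight, and by submodularity so are unions and intersections of tight sets. Hence each set $\{i:j\to i\}$ is tight. A closed set is a union of such sets, which proves (iii).

Conversely, assume (ii) and (iii). Since $E$ is closed, $a(E)=r(E)$ for all $a\in P$. Given $S,S'\subseteq E$, choose $a\in P$ maximizing $a(S\cap S')+a(S\cup S')$. An arrow leaving $S\cap S'$ or $S\cup S'$ would lead to a point with a larger value. So both sets are closed at $a$, hence tight, and
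\[
r(S\cap S')+r(S\cup S')=a(S)+a(S')\le r(S)+r(S').
\]
Finally let $b\in\Z^E$ satisfy $b(E)=r(E)$ and $b(A)\le r(A)$ for all $A$. Choose $a\in P$ minimizing $\sum_e|a_e-b_e|$, and put
\[
C=\{i:\ j\to i\text{ for some $j$ with }a_j<b_j\}.
\]
This set is closed at $a$ by (ii), hence tight. By the choice of $a$, no $i\in C$ has $a_i>b_i$. If $a\ne b$, then some $j$ has $a_j<b_j$, and $j\in C$. This gives $b(C)>a(C)=r(C)$, a contradiction. So $b\in P$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Expand both sides of \eqref{main}. The left side has one monomial for each pair $(a,D)$ with $a\in P$ and $D\subseteq E$, namely
\[
\prod_{e\in D}I_e(a)\prod_{e\notin D}J_e(a).
\]
The factor belonging to $e$ is an $x$ or a $y$ exactly when $e$ has no witness. In the same way, the right side has at most one monomial for each triple $(a,D,A)$ with $a\in P|_A\times P/A$. Say that the triple \emph{survives} if its monomial is not killed by the substitution of zeros. On both sides, $a$ and $D$ can be read off from the monomial.

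Suppose that $P$ satisfies (i). Then $P|_A\times P/A$ is the set of points of $P$ at which $A$ is tight. At such a point, the relations $\to$ of $P|_A$ and $P/A$ are the restrictions of that of $P$ to $A$ and to $E-A$. So in the monomial of a triple, the factor belonging to $e$ is an $x$ or a $y$ exactly when $e$ has no witness on its own side of the partition $A,\ E-A$. The triple therefore survives if and only if
\begin{equation}\label{surv}
\text{every $e\in A\cap D$ and every $e\notin A\cup D$ has a witness on its own side.}
\end{equation}

Now let $P$ be a polymatroid, and fix $(a,D)$. Let $h$ be $1$ on $D$ and $-1$ elsewhere. Encode a set $A$ by the function $\lambda$ that is $-1$ on $A$ and $1$ elsewhere. Property (a) of Lemma 1 says that $A$ is closed, which by (iii) means tight. Property (b) is \eqref{surv}. By (ii) and Lemma 1, exactly one triple $(a,D,A)$ survives. By the last assertion of Lemma 1, it has the same monomial as the pair $(a,D)$. This proves \eqref{main}.

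Conversely, suppose that \eqref{main} holds for every order. If $a\in P|_A\times P/A$, then the triple $(a,E-A,A)$ survives, since it uses no $I_e$ with $e\in A$ and no $J_e$ with $e\notin A$. Its monomial must occur on the left, so $a\in P$. Thus (i) holds. It follows that for every order, every $a\in P$ and every $D$, some set $A$ that is tight at $a$ satisfies \eqref{surv}. We fix $a$ and use this twice.

Let $C$ be closed, and take any order and $D=E-C$. By \eqref{surv}, each element of the symmetric difference of $A$ and $C$ has a witness on its own side. Suppose that $A\neq C$. Let $e$ be the least element of the symmetric difference, and let $j$ be such a witness of $e$. If $e\in A-C$, then $j\to e$ and $j\in A$, so $j\in C$ by minimality. If $e\in C-A$, then $e\to j$ and $j\notin A$, so $j\notin C$. In both cases an arrow leaves $C$, which is impossible. Hence $C=A$ is tight, and (iii) holds.

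Next let $j\in E$ and $N=\{i:j\to i\}$. Order $E$ with $j$ first, then $E-N$, then $N-\{j\}$, and take $D=E-\{j\}$. Since $j$ has no witness, \eqref{surv} gives $j\in A$. Since $A$ is closed, $N\subseteq A$. If $A-N$ had a least element $e$, then $e$ would need a witness in $A$. The only candidate is $j$, and $j\not\to e$. Hence $N=A$ is closed. As $j$ was arbitrary, (ii) holds, and $P$ is a polymatroid by Lemma 2.
\end{proof}

\begin{proof}[Proof of Theorem 2]
For all $e$ and $k$ put
\begin{equation}\label{spec}
x_{e,k}=x-t,\qquad y_{e,k}=y+t-1,\qquad z_{e,k}=1-t,\qquad w_{e,k}=t.
\end{equation}
Then $I_e(a)+J_e(a)$ equals $x$, $y$, $x+y-1$ or $1$, according as $e$ is active only internally, only externally, in both ways, or not at all. So $F_P$ becomes $\T_P(x,y)$. Setting $\x=0$ amounts to $x=t$, and setting $\y=0$ amounts to $y=1-t$. Thus \eqref{main} becomes \eqref{bkp}.
\end{proof}

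For Theorem 3 it will be enough to evaluate on matroids. As in \cite{KRS}, for $p=(u,v)\in\C^2$ let $\zeta(p)$ be the function $M\mapsto u^{r(E)}v^{|E|-r(E)}$ on matroids. Let $\iota$ and $\ell$ be the indicator functions of a single isthmus and of a single loop. On a matroid with $n$ elements, the $n$-th convolution power of $u\iota+v\ell$ is a sum of $n!$ terms, each equal to $u^{r(E)}v^{n-r(E)}$. Hence, as observed in \cite{DHKT},
\begin{equation}\label{exp}
\zeta(u,v)=\exp(u\iota+v\ell).
\end{equation}
In particular $\zeta(p)^m=\zeta(mp)$ for all $m\in\Z$. We also use the theorem of Crapo and Schmitt \cite{CS} that $\iota$ and $\ell$ generate a free associative algebra under $\circ$.

\begin{lemma}
Let $k\ge1$, and let $p_1,\dots,p_k\in\C^2$ be nonzero vectors such that $p_i$ and $p_{i+1}$ are linearly independent for each $i<k$. Then $\zeta(p_1)\circ\cdots\circ\zeta(p_k)\ne\delta$.
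\end{lemma}

\begin{proof}
Suppose that the product is $\delta$. By \eqref{exp} and freeness, this is an identity of noncommutative power series in $\iota$ and $\ell$. So for any linear map $L$ from $\C^2$ to square matrices, and all real $s$,
\begin{equation}\label{mat}
e^{sL(p_1)}\cdots e^{sL(p_k)}=1.
\end{equation}
Choose new linear coordinates $(u,v)$ on $\C^2$ in which no $p_i=(u_i,v_i)$ has a zero entry, and let
\[
L(u,v)=\gamma\begin{pmatrix}0&u\\ v&0\end{pmatrix}.
\]
The eigenvalues of $L(p_i)$ are $\pm\theta_i$, where $\theta_i^2=\gamma^2u_iv_i$. Choose $\gamma\in\C$ so that they all have nonzero real part, and label them so that $\operatorname{Re}\theta_i>0$. The two eigenlines of $L(p_i)$ have slopes $\pm\sqrt{v_i/u_i}$. Hence $L(p_i)$ and $L(p_{i+1})$ have no eigenline in common.

As $s\to+\infty$, the matrix $e^{-s\theta_i}e^{sL(p_i)}$ tends to the projection $\Pi_i$ onto one eigenline of $L(p_i)$ along the other. So \eqref{mat} gives $\Pi_1\cdots\Pi_k=0$. But each $\Pi_i$ has rank one, and the image of $\Pi_{i+1}$ is not the kernel of $\Pi_i$. The product is therefore nonzero, a contradiction.
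\end{proof}

\begin{proof}[Proof of Theorem 3]
Put $G_y=\T(0,y)$. The relations \eqref{rel} alone give $G_1=\delta$ and
\[
\T(x,y)=G_y\circ\T(x,1),\qquad G_{1-x}\circ\T(x,1)=\delta=\T(x,1)\circ G_{1-x}.
\]
So they reduce any polynomial in the $\T(x,y)$ to a linear combination of reduced words in the $G_y^{\pm1}$, $y\ne1$. It remains to show that these words are linearly independent, and we show that they are so already as functions on matroids.

At a base of a matroid $M$, every element of the base is externally active in our sense, and every other element is internally active. Therefore
\[
\T_M(x,y)=x^{|E|-r(E)}y^{r(E)}\,T_M\Bigl(\frac{x+y-1}{y},\frac{x+y-1}{x}\Bigr).
\]
By the corank-nullity expansion of $T_M$, the right side is $(\zeta(y,y-1)\circ\zeta(x-1,x))(M)$. Thus on matroids $G_y=Z_y\circ Z_1^{-1}$, where $Z_y=\zeta(y,y-1)$.

The vectors $(y,y-1)$ are pairwise linearly independent. By Lemma 3 and the rule $\zeta(p)^m=\zeta(mp)$, the $Z_y$ are a basis of a free group. Hence distinct reduced words in the $Z_y\circ Z_1^{-1}$, $y\ne1$, are distinct functions. Each of them is multiplicative over direct sums and equals $1$ on the empty matroid. Distinct characters of a monoid are linearly independent, so the proof is complete.
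\end{proof}

\rem{1}
Formula \eqref{krs} has been extended before in two directions. Kung \cite{Ku} added parameters, and Krajewski, Moffatt and Tanasa \cite{KMT}, Backman and Lenz \cite{BL}, and Dupont, Fink and Moci \cite{DFM} carried the algebraic proof of \cite{KRS} to many structures with minors. Polymatroids are treated in \cite{BL,DFM} and by Berrekkal, Ellis-Monaghan and Moody \cite{BEM}. All of these results concern polynomials defined by a sum over subsets of $E$, and they do not cover $\T_P$. Indeed, the polynomial of \cite{BEM} and $\T_P$ do not determine each other, as is shown there. In turn, Theorem 1 does not contain the known formulas for arithmetic matroids or delta-matroids. For matroids, \eqref{bkp} is a case of the six-variable formula of \cite{DFM}, and a form of it appears in \cite[Appendix I]{BEST}. We know of no earlier convolution formula for $\T_P$ on general polymatroids.

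The other direction is bijective. Gioan and Las Vergnas \cite{GL} refined the decomposition of \cite{EL}, and when $P$ is a matroid and $D$ is the base $a$ itself, the recursion \eqref{rec} is essentially their algorithm. In that case no two arrows between distinct elements can be composed, so transitivity is automatic. The new points in Theorem 1 are that $D$ may be arbitrary, that transitivity is enough, and that the formula forces $P$ to be a polymatroid.

\rem{2}
Another choice of $h$ in Lemma 1 extends the beta invariant expansion of \cite{GL} to polymatroids. Let $\beta(P)$ be the part of $F_P$ of degree one in $\x$ and degree zero in $\y$. Define $\beta^*(P)$ in the same way, with $\x$ and $\y$ exchanged. Then every polymatroid satisfies
\begin{equation}\label{beta}
F_P(\x,\y)=\sum\beta^*(P_1)\cdots\beta^*(P_k)\,\beta(P_{k+1})\cdots\beta(P_m).
\end{equation}
The sum is over $0\le k\le m$ and over ordered partitions $(E_1,\dots,E_m)$ of $E$ into nonempty blocks with
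\[
\min E_1>\dots>\min E_k,\qquad \min E_{k+1}<\dots<\min E_m.
\]
Here $P_i$ is obtained by contracting $E_1\cup\dots\cup E_{i-1}$ and then restricting to $E_i$.

To prove this, take $E=\{1,\dots,n\}$. By repeated use of (i), a monomial on the right of \eqref{beta} is given by the partition, the index $k$, and a pair $(a,D)$ with three properties. Each $E_1\cup\dots\cup E_i$ is tight at $a$. In each block, the least element is the only one without a witness in that block. Lastly, $\min E_i\in D$ exactly when $i>k$.

Fix $(a,D)$, and let $h(e)=e$ for $e\in D$ and $h(e)=-e$ otherwise. Given such a partition, let $\lambda$ take the value $h(\min E_i)$ on $E_i$. These values increase with $i$, so $\lambda$ satisfies (a) and (b). Conversely, let $\lambda$ satisfy (a) and (b), and list its level sets in increasing order. Their initial unions are tight by (a) and (iii). By (b), an element with no witness in its level set has $\lambda(e)=h(e)$. The least element of a level set is of this kind, and it is the only one because $h$ is injective. So the level sets form a partition as above, with $k$ the number of negative levels. By Lemma 1, each pair $(a,D)$ thus occurs exactly once on the right of \eqref{beta}, with the same monomial as on the left.

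Under \eqref{spec}, formula \eqref{beta} becomes
\[
\T_P(x,y)=\sum(y+t-1)^k(x-t)^{m-k}\prod_{i=1}^m b_{P_i}(t),
\]
where $b_P(t)$ is the value of the polynomial $\T_P(x,y)/(x+y-1)$ at $(t,1-t)$.

\rem{3}
There is also an extension of \eqref{krs} that needs neither an order nor integrality. Let $r$ be a real submodular function with $r(\varnothing)=0$, and define restriction and contraction by the rank functions above. For $c\in\R^E$ put
\[
\phi(S)=c(S)-r(S),\qquad \nu(c)=\max_{S\subseteq E}\phi(S),\qquad \kappa(c)=\nu(c)-\phi(E).
\]
For integral data, $\nu$ and $\kappa$ are the analogues of nullity and corank used in \cite{BKP}. Let $\mu:\R\to\C$ have finite support and total sum zero, and write $\mu(c)=\prod_e\mu(c_e)$. For real $x,y\le1$ define, with $0^0=1$,
\[
T^\mu_r(x,y)=\sum_{c\in\R^E}\mu(c)\,(1-x)^{\kappa(c)}(1-y)^{\nu(c)}.
\]
Then
\begin{equation}\label{real}
T^\mu(x,y)=T^\mu(0,y)\circ T^\mu(x,0).
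\end{equation}

The proof combines the argument of \cite{KRS} with the first step of the principal partition of a submodular function \cite{Fu}. Fix $c$. We claim that exactly one set $A=A(c)$ satisfies
\[
\phi(S)<\phi(A)\ \text{ for }S\subsetneq A,\qquad \phi(S)\le\phi(A)\ \text{ for }S\supseteq A.
\]
A minimal maximizer of $\phi$ does so. If $A$ does so and $B$ is any maximizer, then
\[
\phi(A\cap B)\ge\phi(A)+\phi(B)-\phi(A\cup B)\ge\phi(A).
\]
Hence $A\subseteq B$ and $\phi(B)\le\phi(A)$. So $A$ is the smallest maximizer, which proves the claim.

The first condition on $A$, and the number $\nu(c)=\phi(A)$, depend only on $r|_A$ and $c|_A$. The second condition, and the number $\kappa(c)=\phi(A)-\phi(E)$, depend only on $r/A$ and $c|_{E-A}$. Thus $T^\mu(x,y)=f_y\circ g_x$, where
\[
f_y(r)=\sum_{A(c)=E}\mu(c)(1-y)^{c(E)-r(E)},\qquad
g_x(r)=\sum_{A(c)=\varnothing}\mu(c)(1-x)^{r(E)-c(E)}.
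\]
Since $\mu$ has sum zero, $f_0\circ g_0=T^\mu(0,0)=\delta$. The function $f_0$ is invertible, being $1$ on the empty set, so $g_0\circ f_0=\delta$ as well. The right side of \eqref{real} is therefore $f_y\circ g_0\circ f_0\circ g_x=f_y\circ g_x$, as required.

For example, let $\mu(0)=1$ and $\mu(k)=-1$, with $\mu$ zero elsewhere. For $k=1$ and a matroid, $T^\mu$ is $(-1)^{r(E)}$ times the Tutte polynomial. For odd $k$ and a $k$-polymatroid, it is $(-1)^{r(E)}$ times the polynomial of \cite{BEM}.

Even for matroids, the family of all $T^\mu$ is finer than the Tutte polynomial. If $Q$ is the base polytope of $M$, then $T^\mu_M(1,1)=\sum_{c\in Q}\mu(c)$. The values of $\mu$ on a finite subset of $[0,1]$ can be chosen freely, by adjusting $\mu(2)$. So these sums determine how many rearrangements of each $c$ lie in $Q$. That is, they determine the symmetrized indicator function of $Q$, and hence every rational valuative invariant of $M$ in the sense of \cite{DF}. This includes Derksen's $\mathcal G$-invariant, which separates some matroids with equal Tutte polynomials \cite{De}.

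\rem{4}
Lemma 3 also settles the analogue of Theorem 3 for matroids. By \eqref{exp},
\begin{equation}\label{line}
\zeta(0)=\delta,\qquad \zeta(p)\circ\zeta(q)=\zeta(p+q)\quad\text{if $p$ and $q$ are linearly dependent.}
\end{equation}
Lemma 3 says that the group generated by the $\zeta(p)$ is the free product of the lines through the origin of $\C^2$. Its elements are distinct characters, so they are linearly independent. Now $T(x,y)=\zeta(1,y-1)\circ\zeta(x-1,1)$, and multiplying by $u^{r(E)}v^{|E|-r(E)}$ only rescales the arguments of $\zeta$. Hence every polynomial identity under $\circ$ among Tutte polynomials with such prefactors follows from \eqref{line}. For real vectors $p_i$, the statement about power series behind Lemma 3 is a case of Chen's theorem that an irreducible path is determined by its iterated integrals \cite{Ch}.

\end{document}
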